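\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{longtable}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\mult}{\mathrm{mult}}

\title{Non-symplectic Indices of Smooth Hypersurfaces in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $d$ divides $N$, the outermost Hodge piece of a smooth hypersurface of degree $d$ in $\PP^{N-1}$ is a line. This defines the symplectic automorphism group and the non-symplectic index, as for cubic fourfolds. Suppose that $d-1$ is a prime power. For every finite group $G$ and all $N$ above an explicit bound, we determine the indices of the hypersurfaces with symplectic group $G$. The answer depends on one invariant of $G$ for each divisor of $d$. For the trivial group we obtain the answer in every dimension. In arbitrary degree, we determine the largest index for each $G$ in large dimension, and we classify the pairs of a symplectic group and a full automorphism group that occur in some dimension.
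\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item We work over $\CC$ and fix $d\geq3$. We put $D=d-1$ and $q=1-d$. We put $k_0=3$ if $d=3$, and $k_0=2$ if $d\geq4$.
\item The letter $N$ always denotes a multiple of $d$ with $N\geq4$.
\item A \emph{$D$-number} is a positive integer dividing a power of $D$.
\item A group element $g$ of finite order is uniquely a product $g_Dg_{D'}$ of two of its powers, where the order of $g_D$ is a $D$-number and the order of $g_{D'}$ is prime to $D$. This applies in particular to roots of unity and to characters.
\item A \emph{smooth form} on a vector space $V$ is a form $F$ of degree $d$ without nonzero critical points. Its stabilizer in $\GL(V)$ is $\Aut(F)$, its Jacobian ideal is $J(F)$, and $R(F)$ is the space of forms of degree $d$ modulo $J(F)$. We write $\partial_v$ for the derivative along $v\in V$, and $\mathrm dF_v$ for the differential of $F$ at $v$.
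\item The group of $n$th roots of unity is $\mu_n=\langle\zeta_n\rangle$, and $C_n$ is a cyclic group of order $n$. We write $N_{72}=S_3\wr S_2$ and $L_2(11)=\mathrm{PSL}_2(\mathbb F_{11})$.
\end{enumerate}

\section{Introduction}

Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, and let $\Aut(X)$ be its group of projective automorphisms. Since $d\mid N$, the outermost nonzero Hodge piece of $H^{N-2}(X,\CC)$ is a line. It is $H^{3,1}(X)$ for a cubic fourfold, and it is spanned by the holomorphic volume form when $N=d$. Keeping the terminology of cubic fourfolds, we call the subgroup $\Aut^s(X)$ acting trivially on this line the symplectic automorphism group, and we call $m(X)=[\Aut(X):\Aut^s(X)]$ the non-symplectic index. An integer $m$ is \emph{admissible for $(G,N)$} if some such $X$ has $\Aut^s(X)\cong G$ and $m(X)=m$.

For cubic fourfolds the admissible indices are known. The symplectic groups were classified in \cite{LZ22}, and the groups that can act faithfully in \cite{YYZ24}. Fu, Wang and Zheng \cite[Theorem~1.1]{FWZ26a} found all admissible indices for some of the symplectic groups. Fu and Zheng \cite{FZ26} treated coinvariant lattices of rank at least $15$, and \cite{FWZ26b} completed the classification, with $156$ families. These works use the global Torelli theorem and computer calculations. For quintic threefolds, Oguiso and Yu \cite{OY19} studied the groups that can act, and also those that act symplectically, which they call Gorenstein. For arbitrary degree and dimension, Zheng \cite{Zhe22} determined the orders of single automorphisms.

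This paper treats the problem of \cite[Theorem~1.1]{FWZ26a} for arbitrary finite groups in higher dimensions. The answer is governed by symmetries of inhomogeneous polynomials. Call a polynomial $f$ of degree $d$ in $n$ variables \emph{transversal} if its homogenization and its leading form are both smooth. For $n=0$ we allow nonzero constants. Let $\Aut(f)$ be the group of affine transformations fixing $f$, and let $\nu(f)$ be its index in the group of those fixing $f$ up to a scalar. Let $\Delta$ be the determinant of the linear part, as a character of $\Aut(f)$. Put
\[
G(f)=\ker\Delta_{D'},\qquad b(f)=[\Aut(f):G(f)],\qquad \delta(f)=D^{n+1}/\nu(f).
\]
For a finite group $G$ and a divisor $b$ of $d$, define
\[
\delta_b(G)=\min\{\delta(f)\mid f\text{ is transversal},\ G(f)\cong G,\ b(f)=b\}.
\]
We will see that $\delta_b(G)$ exists, and is a $D$-number between $D$ and $D^{2|G|+2}$. Our main result is the following.

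\begin{thm}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item Suppose that $d-1$ is a prime power. Let $e$ be the least integer with $\delta_b(G)\leq(d-1)^e$ for all $b\mid d$, so that $e\leq2|G|+2$. If $N\geq10e$, then the admissible indices for $(G,N)$ are exactly the numbers
\[
bu,\qquad\text{where } b\mid d\ \text{ and }\ u\ \Big|\ \frac{(d-1)^N}{\delta_b(G)}.
\]
\item Let $d$ be arbitrary, let $b\mid d$, and let $N\geq4\log_2\delta_b(G)$. Among the admissible indices for $(G,N)$ of the form $bu$, with $u$ a $D$-number, the largest is $b(d-1)^N/\delta_b(G)$.
\end{enumerate}
\end{thm}

For the trivial group no lower bound on the dimension is needed.

\begin{thm}\label{thm:trivial}
The index of a smooth hypersurface of degree $d$ in $\PP^{N-1}$ divides
\[
(d-1)^{N-1}\qquad\text{or}\qquad d(d-1)^{N-2}.
\]
Both numbers are admissible for $(1,N)$. If $d-1$ is a prime power, then so are all their divisors. If $d-1$ is not a prime power and $N$ is large, then some divisor of $(d-1)^{N-1}$ is not admissible for any $(G,N)$.
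\end{thm}

For cubic fourfolds the two numbers are $32$ and $48$, and we recover \cite[Propositions~4.1 and 7.2]{FWZ26a}. They are $256$ and $320$ for quintic threefolds, and $256$ and $384$ for cubic sevenfolds. The last assertion shows that the hypothesis on $d$ in Theorem~\ref{thm:main}(1) cannot be weakened.

When the dimension is allowed to vary, the full automorphism group can be prescribed too.

\begin{thm}\label{thm:pairs}
Let $G$ be a normal subgroup of a finite group $\widetilde G$. The pair $(G,\widetilde G)$ is isomorphic to $(\Aut^s(X),\Aut(X))$ for some $N$ and some smooth $X\subset\PP^{N-1}$ of degree $d$ if and only if $\widetilde G/G$ is cyclic of order dividing $d(d-1)^j$ for some $j$. In this case the pair occurs for all sufficiently large $N$.
\end{thm}

Finally, we make Theorem~\ref{thm:main} explicit for cubics and several groups, seven of which are symplectic groups of cubic fourfolds.

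\begin{thm}\label{thm:cubic}
Let $d=3$, and let $G$, $e_1$, $e_3$ be as in Table~\ref{table:cubic}. Then $\delta_1(G)=2^{e_1}$ and $\delta_3(G)=2^{e_3}$. For $N\geq10\max(e_1,e_3)$, the admissible indices for $(G,N)$ are exactly
\[
2^a\quad(0\leq a\leq N-e_1)\qquad\text{and}\qquad3\cdot2^a\quad(0\leq a\leq N-e_3).
\]
For $G=1$, $C_2$ and $S_3$, this holds for every $N\geq9$.
\begin{longtable}{|l|c|c|}
\hline
$G$ & $e_1$ & $e_3$\\\hline
$1$ & $1$ & $2$\\\hline
$C_2$ & $3$ & $4$\\\hline
$(S_3)^j$, $j\geq1$ & $2j+1$ & $2j+1$\\\hline
$N_{72}$ & $5$ & $6$\\\hline
$S_r$, $r\geq5$, $r\equiv3,5\pmod6$ & $r$ & $r$\\\hline
$L_2(11)$ & $11$ & $6$\\\hline
\caption{Cubic Hypersurfaces}
\label{table:cubic}
\end{longtable}
\end{thm}

Some lower bound on $N$ is necessary in Theorem~\ref{thm:main}. For $G=S_5$ and $N=6$ the formula would allow the index $6$, which is excluded by \cite[Theorem~1.2]{FWZ26a}. For a general group $G$ we do not determine the indices below our bounds, and we have no closed formula for $\delta_b(G)$.

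The proofs use neither a Torelli theorem nor a computer. They rest on three general results:
\begin{itemize}
\item A hypersurface whose index is divisible by a high power of $d-1$ is obtained from a transversal polynomial by attaching a chain of monomials, and its automorphism group can be read off from that polynomial (Proposition~\ref{prop:aut} and Theorem~\ref{thm:large}).
\item If $d-1$ is a power of a prime $p$, the index of such a hypersurface can be divided by $p$ through a small deformation that keeps the symplectic group (Proposition~\ref{prop:reduce}). The idea of reducing indices by deformation comes from \cite[Section~4.1]{FWZ26a}. We replace the period domains used there by a count of monomials.
\item The group of a transversal polynomial can be prescribed together with its determinant character (Lemmas~\ref{lem:regular} and \ref{lem:double}).
\end{itemize}

Section~\ref{sect:prel} collects the basic facts, and Section~\ref{sect:restr} derives the restrictions on indices. Sections~\ref{sect:tails}, \ref{sect:reduce} and \ref{sect:exist} prove the three results above, the last of them ending with Theorem~\ref{thm:pairs}. Theorems~\ref{thm:trivial} and \ref{thm:main} are proved in Section~\ref{sect:proofs}, and Theorem~\ref{thm:cubic} in Section~\ref{sect:cubic}.

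\section{Preliminary}\label{sect:prel}

\subsection{The Hodge Line}

Let $F$ be a smooth form on $V$. Then $\partial_vF\neq0$ for $v\neq0$, and $\Aut(F)$ is finite \cite{MM64}. The group of the Fermat form in $r$ variables is the monomial group $\mu_d\wr S_r$, as one sees by factoring the Hessian.

Suppose that $\dim V=N$, and let $X$ be the hypersurface $F=0$. Then $\Aut(X)=\Aut(F)/\mu_d$. By \cite{MM64}, this is the group of all automorphisms of $X$ unless $X$ is a quartic surface. By \cite{Gri69}, the outermost nonzero Hodge piece is $H^{N-1-N/d,\,N/d-1}(X)$. It is spanned by the residue of $\Omega/F^{N/d}$, where $\Omega$ is the standard projective volume form. An element $g\in\Aut(F)$ multiplies this class by $\det g$. Hence
\begin{equation}\label{eq:det}
\Aut^s(X)=\bigl(\Aut(F)\cap\SL(V)\bigr)/\mu_d,\qquad m(X)=|\det\Aut(F)|.
\end{equation}

\subsection{Fixed Spaces and Deformations}

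\begin{lem}\label{lem:fixed}
Let $F$ be a smooth form on $V$, and let $K<\Aut(F)$. Then $F|_{V^K}$ is smooth, and restriction to $V^K$ maps $J(F)$ onto $J(F|_{V^K})$.
\end{lem}

\begin{proof}
For $v\in V^K$, the linear form $\mathrm dF_v$ is $K$-invariant. It therefore vanishes on the $K$-stable complement of $V^K$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:slice}
Let $F$ be a smooth form on $V$, and let $P\in R(F)$. There is a smooth form on $V$ whose automorphism group is the stabilizer of $P$ in $\Aut(F)$.
\end{lem}

\begin{proof}
The smooth forms make up a smooth affine variety $\mathcal U$. The group $\GL(V)$ acts on it with finite stabilizers, hence with closed orbits. Put $A=\Aut(F)$. The normal space to the orbit at $F$ is $R(F)$. Luna's slice theorem \cite{Lun73} gives an $A$-stable subvariety $S\subset\mathcal U$ through $F$ and an $A$-equivariant map $\varphi:S\to R(F)$ with $\varphi(F)=0$, such that $\varphi$ and $\GL(V)\times_AS\to\mathcal U$ are strongly \'etale. Strongly \'etale maps preserve stabilizers. So for $F'\in S$, the group $\Aut(F')$ is the stabilizer of $\varphi(F')$ in $A$. The image of $\varphi$ is open, and thus contains $\varepsilon P$ for some $\varepsilon\neq0$.
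\end{proof}

\subsection{Eigenvalues}

If the order of a root of unity $\lambda$ is a $D$-number, its \emph{height} is the least $j\geq0$ with $\lambda^{D^j}=1$. Passing from $\lambda\neq1$ to $\lambda^q$ lowers the height by one. Arguments like the following are standard; compare \cite[Section~4]{Zhe22} and \cite[Section~4]{XZ26}.

\begin{lem}\label{lem:eigen}
Let $F$ be a smooth form in $r\geq1$ variables, let $g\in\Aut(F)$, and let $\mult(\lambda)$ be the dimension of the eigenspace $V_\lambda$ of $g$.
\begin{enumerate}
\item We have $\mult(\lambda)\leq\mult(\lambda^q)$ for all $\lambda$.
\item We have $\det(g_{D'})^d=1$, and the order of $g_D$ divides $D^{r-1}$.
\item Suppose that $g=g_D$ and $\mult(1)=1$. If $h\in\Aut(F)$ commutes with $g$ and has order prime to $D$, then $h$ is a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v\in V_\lambda$ and $u\in V_\mu$, invariance gives $\mathrm dF_v(u)=\lambda^D\mu\,\mathrm dF_v(u)$. So $\mathrm dF_v$ vanishes on $V_\mu$ unless $\mu=\lambda^q$. The derivatives along a basis of $V_{\lambda^q}$ are therefore $\mult(\lambda^q)$ forms on $V_\lambda$ with no common zero except the origin.

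(2) The map $\lambda\mapsto\lambda^q$ is injective on the eigenvalues of $g_{D'}$. By (1), it permutes them and preserves multiplicities. Hence $\det(g_{D'})^q=\det(g_{D'})$. If $g_D$ has an eigenvalue of height $j$, then by (1) it has eigenvalues of all heights $0,\dots,j$. So $j\leq r-1$.

(3) By (1), every nonzero $V_\lambda$ is a line. Let $h$ act on it by $c_\lambda$. For $0\neq v\in V_\lambda$, the form $\mathrm dF_v$ is nonzero on $V_{\lambda^q}$, and so $c_{\lambda^q}=c_\lambda^q$. If $\lambda$ has height $j$, we get $c_\lambda^{q^j}=c_1=c_1^{q^j}$. Thus $c_\lambda=c_1$.
\end{proof}

\section{Restrictions on Indices}\label{sect:restr}

\begin{prop}\label{prop:bound}
The index of a smooth hypersurface $X\subset\PP^{N-1}$ of degree $d$ divides $D^{N-1}$ or $dD^{N-2}$. In particular, it is uniquely of the form $bD^N/c$, where $b\mid d$ and $c$ is a $D$-number.
\end{prop}

\begin{proof}
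Let $F$ define $X$, and choose $g\in\Aut(F)$ with $\det g$ of order $m(X)$. If the order of $g_D$ divides $D^{N-2}$, then $m(X)\mid dD^{N-2}$ by Lemma~\ref{lem:eigen}(2). Otherwise $g_D$ has an eigenvalue of height $N-1$, and hence has $N$ distinct eigenvalues. By Lemma~\ref{lem:eigen}(3), $g_{D'}$ is a scalar in $\mu_d$. Its determinant is $1$, so $m(X)\mid D^{N-1}$.
\end{proof}

\begin{prop}\label{prop:composite}
Suppose that $D$ is not a prime power, and let $p^s>1$ be the exact power of a prime $p$ dividing $D$. For $N$ large, no smooth hypersurface of degree $d$ in $\PP^{N-1}$ has index $p^{s(N-1)}$.
\end{prop}

\begin{proof}
Suppose that $F$ defines one. Then $\Aut(F)$ has an element of order $p^{s(N-1)}$. By Lemma~\ref{lem:eigen}(1), it multiplies suitable coordinates $z_0,\dots,z_{N-1}$ by $\lambda,\lambda^q,\dots,\lambda^{q^{N-1}}$, where $\lambda$ has order $p^{s(N-1)}$. So each monomial $\prod z_i^{\alpha_i}$ of $F$ satisfies $\sum\alpha_iq^i\equiv0\pmod{p^{s(N-1)}}$.

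Assume that $D\nmid\alpha_0$ for some monomial. The partial sums $M_j=\sum_{i\leq j}\alpha_iq^i$ are then nonzero, and $|M_j|\leq dD^j$. Given $j$ with $\alpha_j\neq0$, let $j'$ be the next index with a nonzero exponent, or $N-1$ if there is none. Then $p^{sj'}\mid M_j$, so $2^{j'}\leq dD^j$. At most $d$ exponents are nonzero. Starting from $j=0$, we obtain a bound on $N$ in terms of $d$.

For larger $N$, the variable $z_0$ occurs in $F$ only through $z_0^D$. Then $z_0\mapsto\zeta_Dz_0$ is an automorphism of $F$, and $D$ divides the index. This is a contradiction.
\end{proof}

\section{Forms with a Tail}\label{sect:tails}

\subsection{Transversal Polynomials}

Let $f(y)$ be a transversal polynomial in $n$ variables, and let $F_0=x_0^df(y/x_0)$ be its homogenization, a form on $U=\CC^{n+1}$. Suppose that $h\in\Aut(F_0)$ satisfies $x_0\circ h=\psi(h)x_0$ for a scalar $\psi(h)$. Lemma~\ref{lem:eigen}(2), applied to $F_0$ and to its restriction to $\ker x_0$, gives $\psi(h)_{D'}\in\mu_d$. Hence the stabilizer of the line $\CC x_0$ in $\Aut(F_0)$ is $H(f)\times\mu_d$, where $H(f)=\ker\psi_{D'}$.

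An element $h\in H(f)$ acts on the chart $x_0=1$ of $\PP(U)$ by an affine transformation, which multiplies $f$ by $\psi(h)^{-d}$. This identifies $H(f)$ with the group of affine transformations fixing $f$ up to a scalar. Thus
\[
\Aut(f)=\ker\psi,\qquad\nu(f)=|\psi(H(f))|.
\]
We extend $\Delta$ to $H(f)$ by $\Delta(h)=\det(h|_{\ker x_0})$. Let $\kappa(f)$ be the least $\kappa\geq0$ such that the order of the character $\Delta_D$ of $H(f)$ divides $D^\kappa$. Lemma~\ref{lem:eigen}(2) for the leading form of $f$ gives
\begin{equation}\label{eq:kappa}
b(f)\mid d,\qquad\kappa(f)\leq\max(n-1,0).
\end{equation}

\begin{lem}\label{lem:lower}
Let $K=\Aut(f)$, and write $U=U^K\oplus W$ as a representation of $K$. Then $\delta(f)$ is a $D$-number divisible by $D^{\dim W+1}$.
\end{lem}

\begin{proof}
The group $H(f)$ preserves the smooth form $F_0|_{U^K}$, and $x_0|_{U^K}\neq0$. So $\psi(h)$ is an eigenvalue of $h|_{U^K}$. By Lemma~\ref{lem:eigen}(2), $\nu(f)$ divides $D^{\dim U^K-1}=D^{n-\dim W}$.
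\end{proof}

\subsection{Automorphisms}

For $k\geq1$, we attach to $f$ a \emph{tail} of length $k$:
\begin{equation}\label{eq:tail}
F_k=F_0+x_0x_1^D+x_1x_2^D+\dots+x_{k-1}x_k^D.
\end{equation}
This is a form on $V_k=U\oplus\CC\epsilon_1\oplus\dots\oplus\CC\epsilon_k$, where $x_j$ is the coordinate along $\epsilon_j$. We identify $U^*$ with the space of linear forms vanishing on all $\epsilon_j$. When $n+k+1=N$, we write $X_{f,k}$ for the hypersurface $F_k=0$.

Let $L$ be linear. The critical points of a form $F'(y)+L(y)z^D$ are given by $L(y)z^{D-1}=0$ and $\mathrm dF'_y=-z^DL$. So this form is smooth if and only if $L\neq0$ and both $F'$ and $F'|_{L=0}$ are smooth. By induction, a form of the shape \eqref{eq:tail} is smooth if and only if it comes from a transversal polynomial.

For $f=1$ we get the chain forms, whose diagonal automorphisms are computed in \cite[Section~3]{Zhe22} and whose full groups are computed in most cases in \cite{GLMV}. Like the latter paper, we use the differential method of \cite{OY19}, which looks for directional derivatives involving few variables.

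\begin{defn}
A vector $v$ is an \emph{end} of a smooth form $F$ if $\partial_vF=LM^{d-2}$ for linear forms $L$, $M$ with $L(v)=0$ and $M(v)\neq0$.
\end{defn}

The forms $L$ and $M$ are determined by $v$ up to scalars, and $L$ is proportional to $\partial_v^{d-1}F$. Ends correspond to Eckardt points if $d=3$, and to the inner Galois points of \cite{Yos03} if $d\geq4$. The vector $\epsilon_k$ is an end of $F_k$, with $L$ and $M$ proportional to $x_{k-1}$ and $x_k$.

\begin{lem}\label{lem:ends}
Let $k\geq k_0$, and let $v\notin\CC\epsilon_k$ be an end of $F_k$. Then $v\in U\cap\ker x_0$ and $L,M\in U^*$.
\end{lem}

\begin{proof}
Write $v=u+\sum c_j\epsilon_j$ with $u\in U$, and put $c_0=x_0(u)$. Let $v^{(j)}$ be the projection of $v$ to $V_j$, where $V_0=U$, and write $\partial_j$ for $\partial_{\epsilon_j}$. We have
\[
P\coloneqq\partial_vF_k=\partial_uF_0+\sum_{j=1}^k\bigl(c_{j-1}x_j^D+Dc_jx_{j-1}x_j^{D-1}\bigr)=LM^{d-2}.
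\]

Suppose first that $c_k=0$. If some $c_j$ is nonzero, take the largest such $j\geq0$. The only term of $P$ involving $x_{j+1}$ is $c_jx_{j+1}^D$, and it is killed by $\partial_v$. So $L$ does not involve $x_{j+1}$, and $LM^{d-2}$ has degree less than $D$ in $x_{j+1}$. This is a contradiction. Hence all $c_j$ vanish and $P=\partial_uF_0$, as claimed.

Now suppose that $c_k\neq0$. We must show $v\in\CC\epsilon_k$. Assume first that $c_{k-1}\neq0$. All derivatives of $P$ of order $d-2$ lie in $\Span\{L,M\}$. If $d\geq4$, then $\partial_k^{d-2}P$ and $\partial_k^{d-3}\partial_{k-1}P$ are nonzero multiples of $c_kx_{k-1}+c_{k-1}x_k$ and of $x_k$. So $P$ is a form in $x_{k-1}$ and $x_k$. This is impossible, since $P$ contains $x_{k-2}x_{k-1}^{D-1}$. If $d=3$, then
\[
\tfrac12\partial_jP=c_jx_{j-1}+c_{j-1}x_j+c_{j+1}x_{j+1}\qquad(1\leq j\leq k),
\]
where the last term is omitted for $j=k$. These forms for $j=k,k-1$ are independent, so $P$ is a form in $x_{k-2},x_{k-1},x_k$. This forces $c_{k-2}=0$ and $\partial_{v^{(k-3)}}F_{k-3}=0$. Hence $v^{(k-3)}=0$ and $c_{k-3}=0$. For $j=k,k-1,k-2$ we now get the three independent forms
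\[
c_kx_{k-1}+c_{k-1}x_k,\qquad c_{k-1}x_{k-2}+c_kx_k,\qquad c_{k-1}x_{k-1},
\]
which is again impossible.

Thus $c_{k-1}=0$, and
\[
P=Dc_kx_{k-1}x_k^{d-2}+c_{k-2}x_{k-1}^D+\partial_{v^{(k-2)}}F_{k-2}.
\]
Applying $\partial_v^{d-2}$ shows that $L$ does not involve $x_k$. The coefficient of $x_k^{d-2}$ then shows that $L$ is proportional to $x_{k-1}$. So $\partial_{v^{(k-2)}}F_{k-2}=0$, and $v=c_k\epsilon_k$.
\end{proof}

Consider the group
\[
\Gamma=\{(h,t)\in H(f)\times\CC^\times\mid t^{q^k}=\psi(h)\}.
\]
It preserves $F_k$ if $(h,t)$ acts by $h$ on $U$ and by $t^{q^{k-j}}$ on $\epsilon_j$. The order of $t$ is a $D$-number, and
\begin{equation}\label{eq:detht}
\det(h,t)=\Delta(h)\,t^{1+q+\dots+q^k},
\end{equation}
where the exponent is prime to $D$.

\begin{prop}\label{prop:aut}
Suppose that $k\geq k_0$ and $k>\kappa(f)$. Then $\Aut(F_k)=\Gamma\times\mu_d$, and the kernel of $\det_D$ on $\Gamma$ projects isomorphically onto $\Aut(f)$. If $n+k+1=N$, then
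\[
\Aut^s(X_{f,k})\cong G(f),\qquad m(X_{f,k})=b(f)\nu(f)D^k=\frac{b(f)D^N}{\delta(f)}.
\]
\end{prop}

\begin{proof}
Let $g\in\Aut(F_k)$, and put $v_j=g\epsilon_j$ and $z_j=x_j\circ g^{-1}$. We first show that the end $v_k$ lies in $\CC\epsilon_k$. Suppose not. We claim that
\[
v_j\in U\cap\ker x_0\quad\text{and}\quad z_j,z_{j-1}\in U^*\qquad(1\leq j\leq k).
\]
For $j=k$ this is Lemma~\ref{lem:ends}. Let $j<k$, and assume the claim for all larger indices. Restrict $F_k$ to the subspace $z_k=\dots=z_{j+1}=0$. The restriction is smooth and has $v_j$ as an end, because $g$ identifies it with $F_j$. It also has the shape \eqref{eq:tail}, with the same $k$ and with $U$ replaced by a subspace. Since $z_j\in U^*$ and $z_j(v_j)=1$, we have $v_j\notin\CC\epsilon_k$. Lemma~\ref{lem:ends} applied to the restriction proves the claim for $j$.

Now take $\tau=(1,t)\in\Gamma$ with $t=\zeta_{D^k}$. We have
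\[
g\tau g^{-1}(x)=x+\sum_{j=1}^k(t^{q^{k-j}}-1)z_j(x)v_j.
\]
By the claim, this map fixes every $\epsilon_j$, preserves $U$, and fixes $x_0$. Its restriction to $U$ is therefore an element $h\in\Aut(f)$ with $\Delta(h)=\det\tau$. This number has order $D^k$, contrary to $k>\kappa(f)$.

Thus $g$ preserves $\CC\epsilon_k$, and hence $\CC x_k$. We continue by descending induction. Suppose that $j\geq1$ and that $g$ restricts to an automorphism of $F_j$ preserving $\CC x_j$. Its commutator with the automorphism $x_j\mapsto\zeta_Dx_j$ of $F_j$ is trivial on $V_{j-1}$ and on $V_j/V_{j-1}$. The commutator has finite order, so it is trivial. Hence $g$ preserves $\CC\epsilon_j$, and restricts to an automorphism of $F_{j-1}$ preserving $\CC x_{j-1}$. In the end $g$ preserves $U$, $\CC x_0$ and all $\CC\epsilon_j$. So $g\in\Gamma\times\mu_d$.

For each $h\in H(f)$ there is a unique $t$, of order a $D$-number, with $\Delta_D(h)t^{1+q+\dots+q^k}=1$. Its order divides $D^{\kappa(f)}$, so $t^{q^k}=1$. Hence $(h,t)\in\Gamma$ if and only if $\psi(h)=1$. By \eqref{eq:detht}, the kernel of $\det_D$ on $\Gamma$ is thus identified with $\Aut(f)$, and the kernel of $\det$ with $G(f)$. The index follows from $|\Gamma|=D^k\nu(f)|\Aut(f)|$.
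\end{proof}

\subsection{Large Indices}

We now show that a high power of $D$ in the index forces a long tail. For other criteria producing a Galois point from an automorphism, see \cite{Hay21}.

\begin{lem}\label{lem:tail}
Let $F$ be a smooth form in $N$ variables. Let $g\in\Aut(F)$ have order $D^l$ and a fixed space of dimension $r_0$. If $1\leq k\leq2l-N+r_0-1$, then $F$ is linearly equivalent to the form $F_k$ of a transversal polynomial in $N-k-1$ variables.
\end{lem}

\begin{proof}
Let $r_j$ be the number of eigenvalues of $g$ of height $j$, counted with multiplicity. By Lemma~\ref{lem:eigen}(1), $r_j\geq1$ for $0\leq j\leq l$. So $N\geq r_0+l$, which gives $k<l$.

We claim that if $j\geq3$ and $r_j\geq2$, then $r_{j-1}\geq2$. Let $\lambda,\mu$ be two of the $r_j$ eigenvalues. If $\lambda^q\neq\mu^q$, these are two eigenvalues of height $j-1$. Otherwise $\lambda^q$ is a multiple eigenvalue of $g^q$. By Lemma~\ref{lem:eigen}(1) for $g^q$, so is $\lambda^{q^2}$. Its height is $j-2\geq1$, so every $\rho$ with $\rho^q=\lambda^{q^2}$ has height $j-1$. This proves the claim.

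If $r_j\geq2$ for some $j>l-k$, then $r_2,\dots,r_j\geq2$, and
\[
N\geq r_0+l+(j-1)\geq r_0+2l-k.
\]
This contradicts the bound on $k$. Hence $r_l=\dots=r_{l-k+1}=1$.

Diagonalize $g$. The element $g^{D^{l-1}}$ has order $D$ and moves only one coordinate, which we call $x_k$. Therefore $F=F'+x_{k-1}x_k^D$, where $F'$ is a smooth form and $x_{k-1}$ is a nonzero linear form, both in the other coordinates. The form $x_{k-1}$ is an eigenform of $g$ whose eigenvalue has order $D^{l-1}$. So $g$ acts on $F'$ with order $D^{l-1}$. If $k\geq2$, then $r_{l-1}=1$, and the same argument applies to $F'$ and the coordinate $x_{k-1}$. After $k$ steps we reach \eqref{eq:tail}.
\end{proof}

\begin{thm}\label{thm:large}
Let $e\geq1$ and $N\geq4e$.
\begin{enumerate}
\item A smooth $X\subset\PP^{N-1}$ of degree $d$ with $D^{N-e}\mid m(X)$ is projectively equivalent to $X_{f,N-2e}$ for a transversal polynomial $f$ in $2e-1$ variables.
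\item For every transversal $f$ in $2e-1$ variables, $X_{f,N-2e}$ has symplectic group $G(f)$ and index $b(f)D^N/\delta(f)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), the defining form has an automorphism of order $D^{N-e}$ by \eqref{eq:det}. Apply Lemma~\ref{lem:tail} with $l=N-e$ and $k=N-2e$. In (2), we have $k\geq N/2\geq k_0$, and $k\geq2e>\kappa(f)$ by \eqref{eq:kappa}. So Proposition~\ref{prop:aut} applies.
\end{proof}

\section{Reducing the Index}\label{sect:reduce}

By Lemma~\ref{lem:slice}, we can remove a prime factor from an automorphism group once we find a suitable eigenvector in $R(F)$.

\begin{lem}\label{lem:count}
Let $F$ be a smooth form in $r$ variables, where $r\geq4$ if $d=3$. Let $p$ be a prime dividing $D$, and let $1\neq g\in\Aut(F)$ have $p$-power order. Then $g$ has an eigenvalue of order exactly $p$ on $R(F)$.
\end{lem}

\begin{proof}
Diagonalize $g$, and call an eigenform \emph{good} if its eigenvalue has order $p$. Let $B_\Lambda$ be the set of coordinates on which $g^p$ acts by $\Lambda$. A \emph{mixed pair} in $B_\Lambda$ is an unordered pair of its elements with different eigenvalues for $g$. Let $\pi_\Lambda$ be the number of these pairs. The degree $d$ part of $J(F)$ is spanned by the forms $y\,\partial F/\partial x$, for coordinates $x$ and $y$, and exactly $2\sum\pi_\Lambda$ of these are good. It is therefore enough to find more than $2\sum\pi_\Lambda$ good monomials of degree $d$.

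Say that a monomial has \emph{type} $\Lambda$ if it is a product of $d-1$ factors from $B_\Lambda$ and one factor from $B_{\Lambda^q}$. A monomial has at most one type, since $d-1>d/2$. If it has a type, its eigenvalue lies in $\mu_p$. For $\Lambda\neq1$ the sets $B_\Lambda$ and $B_{\Lambda^q}$ are disjoint. If $\pi_\Lambda>0$, then $|B_{\Lambda^q}|\geq2$ by Lemma~\ref{lem:eigen}(1) for $g^p$.

\emph{The case $d\geq4$.} Let $\{x,y\}$ be a mixed pair in $B_\Lambda$. If $\Lambda\neq1$, then for each $z\in B_{\Lambda^q}$ at least one of $x^{d-2}yz$ and $x^{d-3}y^2z$ is good. If $\Lambda=1$, then $D-D/p\geq2$ of the monomials $x^iy^{d-i}$ with $1\leq i\leq D$ are good. Different pairs give different monomials. So we have found at least $2\sum\pi_\Lambda$ good monomials, each having a type and involving at least two variables.

By Lemma~\ref{lem:eigen}(1), there are a fixed coordinate $z$ and a coordinate $x$ whose eigenvalue has order $p^j>1$ dividing $D$. If $j=1$, then $x^d$ is a further good monomial. If $j\geq2$, put $i=p^{j-1}$. Then $x^iz^{d-i}$ is good. It has no type, because $x\notin B_1$ and $2\leq i\leq d-2$.

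\emph{The case $d=3$.} Here $p=2$. A nonempty $B_\Lambda$ consists of $\alpha$ coordinates with some eigenvalue $\lambda$ and $\beta$ coordinates with eigenvalue $-\lambda$, and $\pi_\Lambda=\alpha\beta$.

Let $\Lambda\neq1$, and fix $z\in B_{\Lambda^q}$. According to the eigenvalue of $z$, the number of good monomials of type $\Lambda$ containing $z$ is either $\alpha\beta$ or
\[
\tbinom{\alpha+1}2+\tbinom{\beta+1}2>\alpha\beta.
\]
So there are at least $2\pi_\Lambda$ good monomials of type $\Lambda$. For $\Lambda=1$ take $\lambda=1$. The number of good monomials of type $1$ is
\begin{equation}\label{eq:typeone}
\beta\tbinom{\alpha+1}2+\tbinom{\beta+2}3=2\alpha\beta+\tfrac12\beta(\alpha-1)(\alpha-2)+\Bigl(\tbinom{\beta+2}3-\beta\Bigr)\geq2\pi_1.
\end{equation}

It remains to find one strict inequality. If $g^2=1$, then $\alpha+\beta\geq4$ and $\beta\geq1$, so \eqref{eq:typeone} is strict. Otherwise Lemma~\ref{lem:eigen}(1) shows that $B_{-1}$ is nonempty, and that both eigenvalues $\pm1$ occur in $B_1$. Then both alternatives above occur for $\Lambda=-1$, and there are more than $2\pi_{-1}$ good monomials of this type.
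\end{proof}

\begin{prop}\label{prop:reduce}
Suppose that $D$ is a power of a prime $p$. Let $f$ be a transversal polynomial in $n$ variables, and let $k=N-n-1\geq\kappa(f)+k_0$. Then $b(f)p^a$ is admissible for $(G(f),N)$ whenever
\[
D^{\kappa(f)}\leq p^a\leq\nu(f)D^k.
\]
\end{prop}

\begin{proof}
Put $V=V_k$ and $\kappa=\kappa(f)$, and let $K$ be the kernel of $\det_D$ on $\Gamma$. By Proposition~\ref{prop:aut}, $K\cong\Aut(f)$, and $\Gamma/K$ is cyclic of order $\nu(f)D^k$. Let $\Gamma_a<\Gamma$ be the preimage of the subgroup of order $p^a$. It suffices to find a smooth form on $V$ with group $\Gamma_a\times\mu_d$. For the largest $a$ we take $F_k$. We proceed by descending induction, so suppose that $F$ has group $\Gamma_a\times\mu_d$ and that $p^a>D^\kappa$.

For $(h,t)\in K$ we have $t^{q^\kappa}=1$. So $K$ fixes $x_0,\dots,x_{k-\kappa}$, and $\dim V^K\geq k_0+1$. The group $\Gamma/K$ acts on $x_{k-\kappa}$ through the character $t^{q^\kappa}$, which has order $\nu(f)D^{k-\kappa}$. The kernel of this character has order $D^\kappa<p^a$. Hence a generator of $\Gamma_a/K$ acts nontrivially on $V^K$.

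By Lemmas~\ref{lem:fixed} and \ref{lem:count}, there is a form $P\notin J(F|_{V^K})$ of degree $d$ on $V^K$ on which $\Gamma_a/K$ acts by a character of order $p$. Pull $P$ back by the $\Gamma$-equivariant projection $V\to V^K$. Its class in $R(F)$ is nonzero by Lemma~\ref{lem:fixed}, and has stabilizer $\Gamma_{a-1}\times\mu_d$. Lemma~\ref{lem:slice} completes the induction.
\end{proof}

\section{Prescribed Automorphism Groups}\label{sect:exist}

\subsection{Lower-Order Terms}

Let $T$ be a smooth form in at least one variable. Fix an $\Aut(T)$-invariant Hermitian product on the forms of degree $d-1$. Call a polynomial \emph{reduced} if its degree is less than $d$ and its part of degree $d-1$ is orthogonal to all $\partial_vT$.

Suppose that $T$ is a sum of $j$ forms in disjoint sets of variables. Forms of degree $d-1$ with different multidegrees in these sets are orthogonal, because $\mu_d^j<\Aut(T)$ acts on them by different characters. In particular, a product of two variables from different sets is reduced. Polynomials of degree at most $d-2$ are reduced too. This includes $w^b$ for a variable $w$ and a divisor $b<d$ of $d$.

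\begin{lem}\label{lem:affine}
If $P$ is reduced, then $\Aut(T+P)$ is the stabilizer of $P$ in $\Aut(T)$. If $E$ is a vector space of reduced polynomials, then there is a transversal $f$ with leading form $T$ and $\nu(f)=1$ such that $\Aut(f)$ is the pointwise stabilizer of $E$ in $\Aut(T)$.
\end{lem}

\begin{proof}
If $y\mapsto h(y+v)$ fixes $T+P$, with $h$ linear, then $h\in\Aut(T)$. The terms of degree $d-1$ give $\partial_vT=P_{d-1}-P_{d-1}\circ h$. The two sides are orthogonal, so $v=0$. This proves the first assertion.

Since $\Aut(T)$ is finite, the stabilizer of a general $P\in E$ fixes $E$ pointwise. The gradient of $T+P$ is a finite self-map of affine space, as $T$ is smooth. So the set of critical values is finite and nonempty. Choose a constant $c$ such that the critical values of $f=T+P+c$ are nonzero and have nonzero sum. Then $f$ is transversal. If an affine transformation multiplies $f$ by $\lambda$, then multiplication by $\lambda$ permutes the critical values. Hence $\lambda=1$.
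\end{proof}

The next construction adapts the classical fact that a finite group is the automorphism group of its Cayley colour graph.

\begin{lem}\label{lem:regular}
Let $A$ be a finite group.
\begin{enumerate}
\item For each $b\mid d$ there is a transversal $f$ in $2|A|+1$ variables with $G(f)\cong A$, $b(f)=b$, $\nu(f)=1$ and $\kappa(f)=0$.
\item For each character $\chi$ of $A$ of order dividing $dD^j$ there are a transversal $f$ with $\nu(f)=1$ and an isomorphism $\Aut(f)\cong A$ carrying $\Delta$ to $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_0$ be the Fermat form in variables $y_\gamma,z_\gamma$ $(\gamma\in A)$. The group $A$ permutes both sets by left translation, with total determinant $1$. Let $E_0$ be spanned by the invariants
\[
\sum_\gamma y_\gamma,\qquad\sum_\gamma z_\gamma,\qquad Q_\alpha=\sum_\gamma y_\gamma z_{\gamma\alpha}\quad(\alpha\in A).
\]
A monomial matrix fixing the first two sums permutes the $y_\gamma$ by some $\sigma$ and the $z_\gamma$ by some $\sigma'$. If it fixes all $Q_\alpha$, then $\sigma'(\gamma\alpha)=\sigma(\gamma)\alpha$ for all $\gamma,\alpha$. So $\sigma=\sigma'$ is a left translation. The pointwise stabilizer of $E_0$ in $\Aut(T_0)$ is thus $A$.

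(1) Apply Lemma~\ref{lem:affine} to $T_0+w^d$, adding $w^b$ to $E_0$ if $b<d$. Then $\Aut(f)=A\times\mu_b$, and $\Delta$ is the second projection.

(2) Let $\theta$ be the power of $\chi_D$ with $\theta^{1+q+\dots+q^j}=\chi_D$. Put
\[
T_1=w^d+u_0^d+u_0u_1^D+\dots+u_{j-1}u_j^D.
\]
Let $A$ act on $w$ by $\chi_{D'}$ and on $u_i$ by $\theta^{q^{j-i}}$. This preserves $T_1$ and has determinant $\chi$. For each variable $u$ of $T_1$, choose a nonzero linear form $Y_u$ in the $y_\gamma$ such that $uY_u$ is invariant. Let $T=T_0+T_1$, and let $E$ be spanned by $E_0$ and the $uY_u$.

Suppose that $h\in\Aut(T)$ fixes $E$ pointwise. Since it fixes $Q_1$, it preserves the span of the $y_\gamma,z_\gamma$, and hence their common kernel $Z$. It then preserves the span of the derivatives of order $d-2$ of the forms $\partial_vT$ with $v\in Z$. This is the span of the variables of $T_1$. So $h$ is block diagonal. Its first block lies in $A$, and the invariance of the $uY_u$ determines the second block from the first. Thus $h\in A$, and Lemma~\ref{lem:affine} applies.
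\end{proof}

Lemmas~\ref{lem:lower} and \ref{lem:regular}(1) show that $\delta_b(G)$ exists, and is a $D$-number with
\[
D\leq\delta_b(G)\leq D^{2|G|+2}.
\]
The next lemma makes the determinant trivial on a given group at a linear cost in the number of variables. It is the reason why the bound in Theorem~\ref{thm:main}(1) is linear in $e$.

\begin{lem}\label{lem:double}
Let $f$ be transversal in $n\geq1$ variables, and let $b\mid d$. There is a transversal $\widetilde f$ in $4n+1$ variables with $G(\widetilde f)\cong\Aut(f)$, $b(\widetilde f)=b$, $\nu(\widetilde f)=1$ and $\kappa(\widetilde f)=0$.
\end{lem}

\begin{proof}
Let $T$ be the leading form of $f$. Choose coordinates in which $\Aut(T)$ is unitary, and let $\overline T$ be the form with conjugate coefficients. For four $n$-tuples of variables $y_1,y_2,z_1,z_2$, put
\[
\widetilde T=T(y_1)+T(y_2)+\overline T(z_1)+\overline T(z_2)+w^d.
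\]
The Hermitian product chosen for $\widetilde T$ restricts to an $\Aut(T)$-invariant one on the forms in $y_1$. After translating the variables of $f$, we may assume that $P=f(y_1)-T(y_1)$ is reduced for $T$, and hence for $\widetilde T$. Let $E$ be spanned by $P$, the four standard bilinear products $y_i\cdot z_j$, and $w^b$ if $b<d$.

Consider an element of $\Aut(\widetilde T)$ fixing $E$ pointwise. It preserves the span of the variables in each $y_i\cdot z_j$. Taking intersections, we see that it preserves the span of each of the four tuples. It then preserves the $w$-axis, and so also the line $\CC w$, since $\partial\widetilde T/\partial w=d\,w^D$. The bilinear products force it to be $(h,h,{}^th^{-1},{}^th^{-1},\zeta)$. Here $\zeta\in\mu_b$, and $h\in\Aut(T)$ fixes $P$. By Lemma~\ref{lem:affine}, the last condition means $h\in\Aut(f)$. Conversely, all such elements fix $\widetilde T$ and $E$, because ${}^th^{-1}=\overline h$. So Lemma~\ref{lem:affine} gives $\widetilde f$ with $\Aut(\widetilde f)=\Aut(f)\times\mu_b$, where $\Delta$ is the second projection.
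\end{proof}

\subsection{Pairs of Groups}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The condition is necessary by \eqref{eq:det} and Proposition~\ref{prop:bound}. Suppose that it holds. Choose a character $\chi$ of $\widetilde G$ with kernel $G$, and take $f$ from Lemma~\ref{lem:regular}(2). Let $N$ be so large that $k=N-n-1$ exceeds $\kappa(f)$ and $2d$. Since $\nu(f)=1$, Proposition~\ref{prop:aut} gives
\[
\Aut(F_k)=\Aut(f)\times\mu_{D^k}\times\mu_d.
\]
Consider the monomial $P=x_kx_{k-2}\cdots x_{k-2d+2}$ of degree $d$. After setting the coordinates of $U$ equal to zero, every monomial of a partial derivative of $F_k$ is divisible by some $x_j^2$ or $x_{j-1}x_j$. Hence $P\notin J(F_k)$. An element $t\in\mu_{D^k}$ multiplies $P$ by $t^{1+q^2+\dots+q^{2d-2}}$, and this exponent is prime to $D$. So the class of $P$ in $R(F_k)$ has stabilizer $\Aut(f)\times\mu_d$. By Lemma~\ref{lem:slice}, this is the group of a smooth form. Its hypersurface has automorphism group $\widetilde G$, acting on the Hodge line by $\chi$.
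\end{proof}

\section{Admissible Indices}\label{sect:proofs}

\subsection{The Trivial Group}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
The first and last assertions are Propositions~\ref{prop:bound} and \ref{prop:composite}.

The constant $f=1$ has $G(f)=1$, $b(f)=\nu(f)=1$ and $\kappa(f)=0$. For $b\mid d$, apply Lemma~\ref{lem:affine} to $T=w^d$, with $E=\CC w^b$ if $b<d$ and $E=0$ if $b=d$. This gives a polynomial $f$ in one variable with $G(f)=1$, $b(f)=b$, $\nu(f)=1$ and $\kappa(f)=0$. We have $N-2\geq k_0$. So Proposition~\ref{prop:aut} shows that $D^{N-1}$ and all $bD^{N-2}$ are admissible for $(1,N)$. If $D$ is a prime power, Proposition~\ref{prop:reduce} gives all the remaining divisors.
\end{proof}

\subsection{Arbitrary Groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $b\mid d$ and put $\delta=\delta_b(G)$. In (1) let $e$ be as stated, and in (2) put $e=\lfloor\log_2\delta\rfloor$. In both cases $e\geq1$, $N\geq4e$, and every $D$-number $c\leq\delta$ divides $D^e$.

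Choose a transversal $f$ with $G(f)\cong G$, $b(f)=b$ and $\delta(f)=\delta$. Attach a long tail to it, so as to obtain a hypersurface in $\PP^{N'-1}$ with $d\mid N'$ and $N'\geq4e$. By Proposition~\ref{prop:aut}, its symplectic group is $G$ and its index is $bD^{N'}/\delta$, which is divisible by $D^{N'-e}$. By Theorem~\ref{thm:large}, we may therefore replace $f$ by a polynomial in $2e-1$ variables with the same three invariants. Then $X_{f,N-2e}$ has symplectic group $G$ and index $bD^N/\delta$.

Suppose that $bD^N/c$ is admissible for $(G,N)$, where $c<\delta$ is a $D$-number. Then $c\mid D^e$, and Theorem~\ref{thm:large} gives a transversal $f'$ with $G(f')\cong G$, $b(f')=b$ and $\delta(f')=c$. This contradicts the minimality of $\delta$. In view of Proposition~\ref{prop:bound}, we have proved (2). We have also proved that no index outside the list in (1) is admissible.

Now let $D$ be a power of $p$, and let $N\geq10e$. By \eqref{eq:kappa}, $\kappa(f)\leq2e-2$. Proposition~\ref{prop:reduce} shows that $bp^a$ is admissible for
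\[
D^{2e-2}\leq p^a\leq D^N/\delta.
\]
The argument above for the divisor $1$ of $d$ gives a transversal $f_1$ in $2e-1$ variables with $\Aut(f_1)=G(f_1)\cong G$. Lemma~\ref{lem:double} turns it into a polynomial $\widetilde f$ in $8e-3$ variables with $G(\widetilde f)\cong G$, $b(\widetilde f)=b$ and $\kappa(\widetilde f)=0$. By Proposition~\ref{prop:reduce} again, $bp^a$ is admissible for
\[
1\leq p^a\leq D^{N-8e+2}.
\]
Since $N-8e+2\geq2e-2$, the two ranges cover all divisors of $D^N/\delta$.
\end{proof}

\section{The Table for Cubic Hypersurfaces}\label{sect:cubic}

In this section $d=3$, so every $\delta(f)$ is a power of $2$.

\subsection{Constructions}\label{subsect:constr}

Given $T$ in $n$ variables and a space $E$, Lemma~\ref{lem:affine} produces a polynomial with $\delta(f)=2^{n+1}$. The following choices show that $\delta_b(G)\leq2^{e_b}$ in each row of Table~\ref{table:cubic}. The trivial group was treated in the proof of Theorem~\ref{thm:trivial}.

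\begin{enumerate}
\item For $C_2$, take $T=y^3+z^3$ and $E=\CC(y+z)$. For $N_{72}$, take the Fermat form in $y_1,z_1,y_2,z_2$ and $E=\CC(y_1z_1+y_2z_2)$. These have $b=1$. Adding the cube of a new variable to $T$ gives $b=3$.

\item For $(S_3)^j$, take the Fermat form in $y_1,z_1,\dots,y_j,z_j$, and let $E$ be spanned by the $y_iz_i$. This has $b=1$. Omitting $y_jz_j$ replaces the last factor of $\Aut(f)$ by $\mu_3\wr S_2=S_3\times\mu_3$, and gives $b=3$.

\item For odd $r\geq5$, let $T_r$ be the restriction of $\sum y_i^3$ to the hyperplane $\sum y_i=0$ in $\CC^r$. At a critical point all $y_i^2$ are equal, so $T_r$ is smooth. If $v$ has $j$ nonzero entries, then $\partial_vT_r=3\sum v_iy_i^2$ has rank $j$ for $j<r$, and rank at least $r-2$ for $j=r$. So the ends of $T_r$ are exactly the vectors with two nonzero entries. The reflection that negates such an end and fixes its hyperplane $M=0$ is a transposition. Thus $\Aut(T_r)$ normalizes $S_r$ and preserves the set of transpositions, and so it acts on $S_r$ by inner automorphisms. Schur's lemma gives $\Aut(T_r)=S_r\times\mu_3$.

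The quadric $\sum y_i^2$ is reduced, since the partial derivatives span a nontrivial irreducible representation of $S_r$. Taking $E=\CC\sum y_i^2$ gives $G(f)=S_r$ and $b=1$. If $3\nmid r-1$, then $E=0$ gives $G(f)=S_r$ and $b=3$.

\item The Klein cubic form in five variables has group $L_2(11)\times\mu_3$ by \cite{Adl78}. With $E=0$ it gives $G(f)=L_2(11)$ and $b=3$.

For $b=1$ we deform $T_{11}$. Let $A<S_{11}$ be $2$-transitive, with $o$ orbits on unordered triples. The spaces of $A$-invariant cubics and quadrics on $\CC^{11}$ have dimensions $o+2$ and $2$. So the invariant cubics on the hyperplane form a space of dimension $o$. Those in $J(T_{11})$ form a line, by Schur's lemma. Hence $\dim R(T_{11})^A=o-1$.

The group $L_2(11)$ acts $2$-transitively on $11$ points and preserves a design with $11$ blocks of size $5$. These blocks contain at most $110$ of the $165$ triples, so $o\geq2$. Its proper overgroups in $S_{11}$ are isomorphic to $M_{11}$, $A_{11}$ or $S_{11}$ \cite{BM83}, and they are $3$-transitive. A nonzero $L_2(11)$-invariant in $R(T_{11})$ therefore has stabilizer $L_2(11)\times\mu_3$. By Lemma~\ref{lem:slice}, this is the group of a smooth cubic $T$ in ten variables. Take $E=\CC\sum y_i^2$, which is reduced as before.
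\end{enumerate}

\subsection{Lower Bounds}\label{subsect:lower}

Let $f$ be transversal with $G(f)\cong G$ and $b(f)=b$. Put $K=\Aut(f)$ and write $U=U^K\oplus W$. Then $W$ is a faithful representation of $K$, and $\delta(f)\geq2^{\dim W+1}$ by Lemma~\ref{lem:lower}. We can write
\[
F_0=F'+\sum_iL_iQ_i+F'',
\]
where $F'$ and the linear forms $L_i$ live on $U^K$, while $F''$ and the $K$-invariant quadrics $Q_i$ live on $W$. Since $x_0$ vanishes on $W$, we obtain:
\begin{equation}\label{eq:split}
\text{if $W$ has no nonzero invariant quadric, then $F''$ is smooth and $K=\Aut(F'')$.}
\end{equation}

\begin{lem}\label{lem:sign}
Suppose that $W$ is a character of order $2$, or the sum of a character of order $2$ and a character of order $3$. Then $\delta(f)\geq2^{\dim W+2}$.
\end{lem}

\begin{proof}
Let $U'$ be the fixed space of the Sylow $3$-subgroup of $K$. It is the sum of $U^K$ and a line with coordinate $y$, and both summands are $H(f)$-stable. The restriction of $F_0$ to $U'$ is $F'+Ly^2$ for a linear form $L$ on $U^K$. By Lemma~\ref{lem:fixed}, this form is smooth, and so is its restriction to $\ker x_0$. In particular $L\notin\CC x_0$.

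Put $r=\dim U^K$, and assume that $\delta(f)=2^{\dim W+1}$. Then $\psi(h)$ has order $2^{r-1}$ for some $h\in H(f)$. By Lemma~\ref{lem:eigen}(1), the eigenvalues of $h$ on $U^K$ are the $r$ distinct numbers $\psi(h)^{q^i}$, $0\leq i<r$. The form $L$ is an eigenform of $h$, with eigenvalue $\psi(h)^{q^i}$ for some $i\geq1$. Let $v\in U^K$ be an eigenvector with eigenvalue $\psi(h)^{q^{i-1}}$. Then $L(v)=0$, and $\mathrm dF'_v\in\CC L$ by the proof of Lemma~\ref{lem:eigen}(1). So $(v,y)$ is a critical point of $F'+Ly^2$ for a suitable $y$. This is a contradiction.
\end{proof}

We now check that $\delta(f)\geq2^{e_b}$ in each row.

\begin{enumerate}
\item If $G=1$, the bound is clear for $b=1$. For $b=3$ we have $K\neq1$, so $\dim W\geq1$.

\item Let $G=C_2$. For $b=1$, either $\dim W\geq2$ or Lemma~\ref{lem:sign} applies. For $b=3$ we have $K=C_6$, and we may assume $\dim W\leq2$. Suppose that a generator has an eigenvalue $\lambda$ of order $6$ on $W$. By Lemma~\ref{lem:eigen}(1), its eigenvalues on $W$ are $\lambda$ and $\lambda^{-2}$, so $C_3$ acts on $W$ by scalars. By \eqref{eq:split}, $K$ is the group of a smooth binary cubic, which has order $18$. This is impossible. So the eigenvalues have orders $2$ and $3$, and Lemma~\ref{lem:sign} applies.

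\item If $G=(S_3)^j$, the characters of $C_3^j$ on $W$ generate its dual group and are stable under inversion. So $\dim W\geq2j$.

\item Let $G=N_{72}$. It has two orbits of length $4$ on the nontrivial characters of $C_3^2$, each consisting of a basis and its inverses. So $\dim W\geq4$. Suppose that $b=3$ and $\dim W=4$. Then $W$ is irreducible, and $F''$ is a combination of the cubes of the four eigenforms of $C_3^2$. A nonzero $K$-invariant quadric would be nondegenerate, giving $\Delta^2=1$ and $b=1$. So \eqref{eq:split} gives $K=\mu_3\wr S_4$, contrary to $|K|=216$. Thus $\dim W\geq5$ for $b=3$.

\item For $r\geq5$, a faithful representation of $S_r$ has dimension at least $r-1$.

\item The nontrivial irreducible representations of $L_2(11)$ of dimension less than $10$ have dimension $5$ and are not self-dual. So $\dim W\geq5$. If $b=1$ and $\dim W<10$, then \eqref{eq:split} shows that $K=L_2(11)$ contains the scalars $\mu_3$, which is absurd. Thus $\dim W\geq10$ for $b=1$.
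\end{enumerate}

\subsection{The Indices}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The values of $\delta_b(G)$ follow from \S\ref{subsect:constr} and \S\ref{subsect:lower}. Theorem~\ref{thm:main}(1) then gives the indices for $N\geq10\max(e_1,e_3)$, and Theorem~\ref{thm:trivial} covers $G=1$. It remains to treat $G=C_2$ and $G=S_3$ for all $N\geq9$.

If an admissible index were divisible by $2^{N-2}$, Theorem~\ref{thm:large} with $e=2$ would give $\delta_b(G)\leq4$ for some $b$. This is false. The only other index to exclude is $3\cdot2^{N-3}$ for $G=C_2$. Suppose that it occurs for $X$, defined by $F$. The subgroup $C_2$ is central in $\Aut(X)$ with cyclic quotient. So $\Aut(X)$ is abelian, and $\Aut(F)$ is nilpotent. Choose $g\in\Aut(F)$ of order $2^{N-3}$, and $h\in\Aut(F)$ of $3$-power order with $\det h\neq1$. They commute, and $h$ is not a scalar. By Lemma~\ref{lem:eigen}(3), the fixed space of $g$ has dimension at least $2$. Lemma~\ref{lem:tail} then gives $X\cong X_{f,N-5}$ with $f$ in four variables. Since $N-5>3\geq\kappa(f)$, Proposition~\ref{prop:aut} gives $\delta_3(C_2)\leq8$. This is false too.

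The polynomials for $C_2$ and $S_3$ in \S\ref{subsect:constr} have at most three variables and have $\kappa(f)=1$. By Proposition~\ref{prop:reduce}, they yield all the listed indices with $a\geq1$. For $a=0$ it suffices, by the same proposition, to have polynomials in at most five variables with $\kappa(f)=0$. For $C_2$ these are given by Lemma~\ref{lem:regular}(1). For $S_3$, apply Lemma~\ref{lem:affine} to the Fermat form in $y_1,z_1,y_2,z_2$ and to
\[
E=\Span\{y_1z_1,\ y_2z_2,\ y_1z_2+y_2z_1\}.
\]
The resulting group is the diagonal subgroup of $S_3\times S_3$, on which $\Delta=1$. This gives $b=1$, and adding the cube of a fifth variable gives $b=3$.
\end{proof}

\end{document}
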